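\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\de}{\,\mathrm{d}}

\title{Dynamic Information Provision with a General State:\\ When Does Withholding End?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender rewards a forward-looking receiver with information in exchange for biased actions. Ball (2023) solves this problem for a state with independent Gaussian components: after a finite transition, the sender discloses everything and demands a constant bias. I allow a general state process. If forecast risk is constant and forecasts are Lipschitz in the current state, the transition is finite whenever the state is either Gaussian or not too persistent. For Gaussian linear systems with arbitrary feedback and correlation, I bound the optimal bias sharply and, with nondegenerate noise, solve the last stage of the transition in closed form. In one dimension, Ball's formulas are optimal under every distribution of homoskedastic shocks. The restrictions cannot be dropped: in a non-Gaussian example, the sender withholds information forever.
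\end{abstract}

\section{Introduction}

If information is the only reward that one party can offer another, how long should she hold it back? Consider a division that monitors a market and briefs a second division, whose decisions it would like to tilt. Each briefing improves those decisions. It also makes the second division less dependent on future briefings.

Ball (2023) gives a precise answer in a continuous-time model with quadratic losses. His state is a scalar Gaussian diffusion with linear drift. His main result (Theorem 2) says that the sender (she) withholds information only during a finite \emph{transition phase}. In the \emph{stationary phase} that follows, the receiver (he) knows the state and biases his action by a constant amount. Ball's Theorem 3 covers vectors of independent diffusions of this kind.

These solutions rely on the sender's ability to steer the posterior variance of each component separately and deterministically. If the components interact, information about one spills over to the others. If the shocks are not Gaussian, the receiver's uncertainty can itself be random. In this paper, I keep Ball's preferences and remove his distributional assumptions.

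I first show that, for every square-integrable state process, an optimal policy exists and its bias decreases along every history. I then isolate two properties of Ball's process. The risk that remains for a fully informed forecaster is constant, and forecasts are Lipschitz in the current state. Under these properties alone, Theorem~\ref{thm:phases} establishes a finite transition in two cases. In the first, the state has any distribution and any dimension, but its persistence is bounded. In the second, the state is Gaussian and its persistence is unrestricted.

Linear dynamics give more explicit results. Theorem~\ref{thm:linear} treats Gaussian systems with arbitrary drift and covariance matrices. The optimal bias lies between two exponentials, which coincide in one dimension and then yield Ball's Theorem 2. With nondegenerate noise, the last stage of the transition has a closed form. Theorem~\ref{thm:shocks} shows that Gaussian shocks are the best case for the sender, and that in one dimension Ball's formulas hold for all homoskedastic shocks and all initial distributions with finite variance.

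One might conjecture that the two properties always imply a finite transition. Theorem~\ref{thm:forever} disproves this. The Lipschitz property cannot be dropped either: if a stationary Gaussian state is differentiable, the transition never ends.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:reduce} simplifies the sender's problem. Section~\ref{sec:optimal} contains the general theorem. Section~\ref{sec:linear} studies linear dynamics, and Section~\ref{sec:never} gives the counterexamples. Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\subsection{Related literature}

The model, the obedience constraint, the bias--variance decomposition, and delayed reporting are due to Ball (2023). I am not aware of other work that solves his model for a larger class of processes. Ely (2017) and Renault, Solan, and Vieille (2017) have an evolving state but a myopic receiver. Zhao, Mezzetti, Renou, and Tomala (2024) have a forward-looking receiver who acts repeatedly, but their state is fixed and binary. Koh, Sanguanmoo, and Zhong (2024) develop a duality theory for a receiver who chooses when to stop.

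The monotonicity of the bias is a form of the backloading found in contracts with one-sided commitment (Harris and Holmstr\"om, 1982; Ray, 2002). Grochulski and Zhang (2011) and Miao and Zhang (2015) study such contracts in continuous time. There the agent's outside option is driven by an exogenous process. Here the sender controls both the outside option and the information on which it is conditioned.

My Gaussian reduction is an operator version of the covariance characterizations of Tamura (2018) and Sayin, Akyol, and Ba\c{s}ar (2019). For non-Gaussian priors, I stop a Brownian observation of the state. Ekstr\"om, Karatzas, and Vaicenavicius (2022) study the posterior variance under that observation.

\section{Model}\label{sec:model}

Both players discount at rate $r>0$. Write $\mu(\mathrm{d}t)=re^{-rt}\de t$. The sender's information is a complete, right-continuous filtration $\{\G_t\}_{t\ge0}$, with $\G_\infty$ countably generated up to null sets. The state $\theta_t\in\R^n$ is progressively measurable, with $\E|\theta_t|^2<\infty$ for each $t$ and $\E\int|\theta|^2\de\mu<\infty$. An action $a\in\R^n$ gives the sender and the receiver the flow losses
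\[
|a-\theta_t-\beta\mathbf{e}|^2\qquad\text{and}\qquad|a-\theta_t|^2,
\]
where $\beta>0$ and $\mathbf e$ is a unit vector. For a random vector, $\var$ is the sum of the variances of the components.

\subsection{Sender's problem}

A \emph{policy} consists of a filtration $\{\F_t\}$, describing what the receiver knows, and an $\{\F_t\}$-progressive action process $A$ with $\E\int|A|^2\de\mu<\infty$. The sender may randomize, so the policy lives on an extension of the probability space. She cannot anticipate: $\F_t$ must be conditionally independent of $\G_\infty$ given $\G_t$. Write $\E_t=\E[\,\cdot\mid\F_t]$. A policy is \emph{obedient} if, for each $t$,
\begin{equation}\label{eq:obed}
\E_t\int_0^\infty|A_{t+h}-\theta_{t+h}|^2\mu(\mathrm{d}h)\le L_t:=\int_0^\infty\var(\theta_{t+h}\mid\F_t)\,\mu(\mathrm{d}h).
\end{equation}
The \emph{reservation loss} $L_t$ is what the receiver suffers if he deviates and never hears from the sender again. Ball (2023, Proposition 1) derives this constraint from the underlying game; I take it as the primitive. The sender minimizes her expected discounted loss over obedient policies.

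\subsection{Discussion of assumptions}

I use the following assumptions only where stated.
\begin{enumerate}[label=A\arabic*.]
\item \emph{Constant forecast risk.} For some $\hs>0$ and all $t$,
\[
\int_0^\infty\var(\theta_{t+h}\mid\G_t)\,\mu(\mathrm{d}h)=\hs^2.
\]
\item \emph{Lipschitz forecasts.} For some $c>0$ and all $t$, we can write $\E[\theta_{t+h}\mid\G_t]=f_t(\theta_t,h)$, where
\[
\int_0^\infty|f_t(x,h)-f_t(x',h)|^2\mu(\mathrm{d}h)\le c\,|x-x'|^2\quad\text{for all }x,x'.
\]
\end{enumerate}
Under A1, $\hs$ is the largest constant bias that is obedient under full disclosure. The constant $c$ in A2 measures \emph{persistence}. Set $\rho=r/c$. For a martingale, $c=1$. For Ball's process $\mathrm{d}\theta_t=\kappa\theta_t\de t+\sigma\de Z_t$, we have $\rho=r-2\kappa$ and $\hs^2=\sigma^2/\rho$.

\section{Reducing the problem}\label{sec:reduce}

\subsection{Monotone bias}

Define the bias $B_t=A_t-\E_t\theta_t$ and the variance $V_t=\var(\theta_t\mid\F_t)$. The sender's loss is $\E\int(|B-\beta\mathbf e|^2+V)\de\mu$. Obedience says that
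\begin{equation}\label{eq:I}
\E_t\int_t^\infty|B|^2\de\mu\le I_t:=e^{-rt}L_t-\E_t\int_t^\infty V\de\mu.
\end{equation}
Here $I_t$ is the present value of the information that the receiver has yet to get.

\begin{prop}[Existence and monotonicity]\label{prop:exist}
For every state process, an optimal policy exists. Under every optimal policy:
\begin{enumerate}[label=(\roman*)]
\item $B_t=b_t\mathbf e$ almost everywhere, where $b$ is adapted, right-continuous, weakly decreasing, and takes values in $[0,\beta]$;
\item for almost every $a\in(0,\beta)$, obedience binds when $b$ first falls below $a$;
\item if A1 holds and $\beta>\hs$, then $b_t\ge\hs$ for all $t$.
\end{enumerate}
\end{prop}

The increasing process $M_t=\beta/b_t$ is one plus the accumulated multiplier on obedience. I set $M_{0-}=1$, so the measure $\mathrm{d}M$ may have an atom at time $0$.

Under A1, it is convenient to measure the receiver's losses relative to $\hs^2$. Let
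\[
W_t=L_t-\hs^2,\qquad \ell_t=\E_t\int_0^\infty(b_{t+h}^2-\hs^2+V_{t+h})\,\mu(\mathrm{d}h).
\]
Obedience becomes $\ell_t\le W_t$. By the law of total variance,
\[
W_t=\int_0^\infty\var\big(\E[\theta_{t+h}\mid\G_t]\,\big|\,\F_t\big)\mu(\mathrm{d}h)\ge0.
\]
If A2 also holds, then
\begin{equation}\label{eq:WV}
W_t\le cV_t.
\end{equation}
That is, a unit of current variance buys at most $c$ units of leverage.

\subsection{Gaussian states}

Call the state \emph{Gaussian} if $\G_t$ is generated by $\HH_t$, where $\{\HH_t\}$ is an increasing, right-continuous family of closed subspaces of a separable space $\HH$ of centered, jointly normal variables, and the components of $\theta_t-\E\theta_t$ lie in $\HH_t$. Let $\Pi_t$ be the projection onto $\HH_t$.

A \emph{disclosure path} is an increasing, strongly right-continuous family of self-adjoint operators $D_t$ on $\HH$ with $0\le D_t\le\Pi_t$. A policy \emph{induces} $D$ if $\E[(\E_t\xi)^2]=\langle\xi,D_t\xi\rangle$ for all $\xi\in\HH$.

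\begin{prop}[Gaussian signals]\label{prop:signals}
Let the state be Gaussian. Every policy induces a disclosure path. Every disclosure path is induced by Gaussian signals, under which all posterior variances are deterministic.
\end{prop}

The functions $v(t)=\E V_t$ and $w(t)=\E W_t$ are affine in $D$. The sender's problem therefore becomes a convex program over deterministic paths.

\begin{prop}[Characterization]\label{prop:char}
Let the state be Gaussian. Assume A1 and $\beta>\hs$. All optimal policies share one deterministic bias path. An obedient pair $(b,D)$ is optimal if and only if $M=\beta/b$ is weakly increasing with values in $[1,\beta/\hs]$, obedience binds $\mathrm{d}M$-almost everywhere, and $D$ maximizes
\begin{equation}\label{eq:Lambda}
\Lambda=\int_{[0,\infty)}e^{-rt}w(t)\de M(t)-\int_0^\infty M(t)v(t)\,\mu(\mathrm{d}t)
\end{equation}
over all disclosure paths.
\end{prop}

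\section{Optimal information policy}\label{sec:optimal}

\begin{thm}[Two phases]\label{thm:phases}
Assume A1 and A2.
\begin{enumerate}[label=\Roman*.]
\item If $\beta\le\hs$, the sender discloses everything and obtains the bias $\beta\mathbf e$.
\item If $\beta>\hs$, fix any optimal policy and let $T=\inf\{t:b_t=\hs\}$. Almost everywhere, $V_t>0$ before $T$, and $(b_t,V_t)=(\hs,0)$ after $T$. The time $T$ is finite in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The number $\varepsilon=\hs/\beta-(1-2/c)_+$ is positive, as it always is if $c\le2$. Then
\[
\E T\le\frac{4}{r\varepsilon}\Big(\frac{\beta}{\hs}-1\Big)^{2/3}.
\]
\item The state is Gaussian. Then $T$ is deterministic,
\[
b(t)\ge\hs e^{\rho(T-t)_+},\qquad\text{and}\qquad T\le\frac1\rho\log\frac\beta\hs.
\]
\end{enumerate}
\end{enumerate}
\end{thm}

Part (a) requires no normality, linearity, or independence. Its proof considers a lottery that, with small probability, starts the stationary phase at once. This benefits the receiver, and the sender can charge him in advance through a higher bias. Since the lottery is not profitable, the sender cannot be withholding much. But by \eqref{eq:WV}, she must withhold a good deal to keep the bias above $\hs$. The two inequalities are compatible only for a limited time.

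With a Gaussian state, the sender can replace the lottery with a signal that reduces the variance along every history. This yields the bounds in (b), both of which are attained by Ball's solution when his initial variance constraint is slack.

\section{Linear dynamics}\label{sec:linear}

Suppose now that
\begin{equation}\label{eq:linear}
\mathrm{d}\theta_t=K\theta_t\de t+\mathrm{d}N_t,\qquad\cov(\theta_0)=\Gamma_0.
\end{equation}
Here $N$ is a square-integrable $\{\G_t\}$-martingale starting at zero, $N_tN_t^\top-t\Sigma$ is a martingale for some matrix $\Sigma\ne0$, and the eigenvalues of $K$ have real parts below $r/2$. Let
\[
P=\int_0^\infty e^{K^\top h}e^{Kh}\mu(\mathrm{d}h).
\]
Then A1 and A2 hold with $\hs^2=\tr(P\Sigma)/r$ and $c=\lambda_{\max}(P)$. In particular, Theorem~\ref{thm:phases} gives a finite transition for all such shocks if $K+K^\top\preceq(r/2)\,\mathrm{Id}$, since then $c\le2$.

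Let $\bar\rho=r/\lambda_{\min}(P)$. Let $\U$ be the top eigenspace of $P$, which consists of the most persistent directions. Write $\Gamma(t)=\E\cov(\theta_t\mid\F_t)$, so that $v=\tr\Gamma$ and $w=\tr(P\Gamma)$. For $T\ge0$, define
\begin{equation}\label{eq:closed}
b_T(t)=\hs e^{\rho(T-t)_+},\qquad v_T(t)=\rho\int_t^\infty e^{-(r-\rho)(s-t)}\big(b_T(s)^2-\hs^2\big)\de s.
\end{equation}
For $n=1$, these are Ball's formulas. Assume $\beta>\hs$ throughout this section.

\subsection{Correlated and interacting components}

\begin{thm}[Optimum with linear Gaussian dynamics]\label{thm:linear}
Let $\theta_0$ be normal, let $N$ be a Brownian motion, and let the sender observe $\theta$. Every optimal policy has the following properties.
\begin{enumerate}
\item The bias is Lipschitz and satisfies
\[
\hs e^{\rho(T-t)_+}\le b(t)\le\hs e^{\bar\rho(T-t)_+}.
\]
Either $b(0)=\beta$ or $\Gamma(0)=\Gamma_0$.
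\item If $\Sigma\succ0$ and $T>0$, there is a time $t_0<T$ such that, for all $t\ge t_0$,
\begin{equation}\label{eq:lock}
b(t)=b_T(t),\qquad v(t)=v_T(t),\qquad\operatorname{range}\Gamma(t)\subset\U.
\end{equation}
\item Property \eqref{eq:lock} holds for all $t\ge0$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $P$ is a multiple of the identity, as it is if $n=1$. Then $T$ is the largest number with $b_T(0)\le\beta$ and $v_T(0)\le\tr\Gamma_0$.
\item $K$ is normal and $\Gamma_0\succeq v_{T^*}(0)uu^\top$ for some unit vector $u\in\U$, where $T^*=\rho^{-1}\log(\beta/\hs)$. Then $T=T^*$.
\end{enumerate}
\end{enumerate}
\end{thm}

Part 3(a) contains Ball's Theorem 2. His Theorem 3 gives the whole path when $K$, $\Sigma$, and $\Gamma_0$ are diagonal, with the most persistent component revealed last. Part 2 shows that this last stage arises in every Gaussian system with nondegenerate noise. Even if the drift moves errors out of $\U$, the sender can use fresh noise to move them back. Near $T$, the errors are so small that she aligns them exactly.

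\subsection{Non-Gaussian shocks}

\begin{thm}[Optimum with arbitrary shocks]\label{thm:shocks}
Under \eqref{eq:linear}, the sender's minimal loss is at least her minimal loss in the Gaussian model with the same $(K,\Sigma,\Gamma_0)$. If $n=1$, the two are equal, and every optimal policy has $b=b_T$ and $v=v_T$, with $T$ as in Theorem~\ref{thm:linear}.3(a).
\end{thm}

Thus Ball's solution applies, for example, to a state driven by any square-integrable, centered L\'evy process. Delayed reporting handles the shocks after time $0$. To disclose a non-Gaussian initial state gradually, the sender observes it with Brownian noise and passes on the observations until the posterior variance reaches its target.

\section{When the transition never ends}\label{sec:never}

\subsection{Permanent withholding}

Set $r=1$. A hidden variable $\chi_t$ takes the values $-1/2$ and $2$. Its initial distribution $\pi$ puts probabilities $4/5$ and $1/5$ on these values. Events arrive at Poisson rate $1$. At each event, a sign $s\in\{+1,-1\}$ and a new value $\chi'$ are drawn with probability
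\[
\tfrac12\,\pi(\chi')\Big[1+\tfrac16\,s\chi(1+\chi')\Big],
\]
where $\chi$ is the old value. Let $N_t^+$ and $N_t^-$ count the events of each sign. For a parameter $\alpha\ge1$, the sender observes
\[
\theta_t=(\chi_t,\ \alpha_+N_t^+,\ \alpha_-N_t^-),\qquad\alpha_+^2=\alpha^2,\quad\alpha_-^2=\alpha^2+12.
\]
Her bias is $\beta=\sqrt{\alpha^2+6}$.

\begin{thm}[Permanent withholding]\label{thm:forever}
For all sufficiently large $\alpha$, this process satisfies A1 and A2, and $\beta>\hs$. Under every optimal policy, $b_t=\beta$ and $\var(\chi_t\mid\F_t)=1$ almost everywhere. In particular, $T=\infty$.
\end{thm}

The sender reports the counters and never says anything else about $\chi$. Because $\pi$ is skewed, a signal that lowers the receiver's expectation of $\chi$ has a first-order effect on his variance and violates obedience. A signal that raises his expectation does no immediate harm, but a negative event reverses its direction. Either way, the cost in bias exceeds the gain in precision.

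\subsection{Smooth states}

\begin{prop}[Stationary Gaussian states]\label{prop:smooth}
Let $\{\theta_t\}_{t\in\R}$ be a nonconstant scalar Gaussian process that is stationary, mean-square continuous, and purely nondeterministic. Let $\G_t$ be generated by its past. Then A1 holds. If $\beta>\hs$, every optimal policy has $b(t)\to\hs$ and $\int_t^{t+1}v\to0$. If, in addition, $\theta$ is mean-square differentiable, then $b(t)>\hs$ for all $t$.
\end{prop}

With a differentiable state, a short delay has a first-order effect on the reservation loss but only a second-order effect on current precision. The sender therefore approaches the stationary phase without reaching it.

\section{Conclusion}\label{sec:conclusion}

The sender's demands fall over time under every state process. Whether she eventually gives up all of her private information depends on the process. Under A1 and A2, she does so if the state is Gaussian, or scalar with dynamics \eqref{eq:linear}, or not too persistent, but not in general. Two questions remain. I have not shown that the threshold $c\le2$ is the best possible, since the counterexample has large $c$. And for general matrices, Proposition~\ref{prop:char} characterizes the early part of the transition but does not give it in closed form.

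\appendix
\section{Proofs}

\subsection{Preliminaries}

Obedience at $t$ is equivalent to
\begin{equation}\label{eq:test}
\E\Big[\phi\int_t^\infty\big(|A_s-\theta_s|^2-|\psi_s-\theta_s|^2\big)\mu(\mathrm{d}s)\Big]\le0
\end{equation}
for all bounded $\F_t$-measurable $\phi\ge0$ and all square-integrable, $\F_t$-measurable plans $\psi\in L^2(\mu;\R^n)$. Nonanticipation is equivalent to $\E[\phi g]=\E[\phi\E[g\mid\G_t]]$ for all bounded $\F_t$-measurable $\phi$ and bounded $\G_\infty$-measurable $g$. Both conditions survive limits from the right in $t$. Hence I take $\{\F_t\}$ to be complete and right-continuous, and I use optional versions of conditional expectations. We have
\[
I_t=\E_t\int_0^\infty|\E_s\theta_s|^2\mu(\mathrm{d}s)-\int_0^\infty|\E_{s\wedge t}\theta_s|^2\mu(\mathrm{d}s),
\]
so $I$ is a nonnegative, right-continuous supermartingale with $\E I_t\to0$.

To \emph{switch to full disclosure} at $t$ on an event in $\F_t$ means to give the receiver $\F_t\vee\G_s$ at all $s\ge t$ on that event. By nonanticipation, his forecasts then equal the sender's, so $V_s=W_s=0$. Throughout, $C$ is a positive constant that may change from line to line.

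\begin{lem}\label{lem:sat}
Let $J$ be a nonnegative, right-continuous supermartingale with $\E J_t\to0$, and set $J_\infty=0$. Let $M$ be adapted, right-continuous, and increasing, with values in $[1,\infty]$. Let $\tau_m=\inf\{t:M_t>m\}$. Then
\[
\sup_x\ \E\int(M-1)x\de\mu=\int_1^\infty\E J_{\tau_m}\de m,
\]
where the supremum is over progressive $x\ge0$ with $\E_t\int_t^\infty x\de\mu\le J_t$ for all $t$.
\end{lem}

\begin{proof}
By Tonelli's theorem,
\begin{equation}\label{eq:layer}
\E\int(M-1)x\de\mu=\int_1^\infty\E\Big[\int_{\tau_m}^\infty x\de\mu\Big]\de m.
\end{equation}
Optional sampling gives the upper bound. For the lower bound, use the approximation of Meyer (1966): define $x^h$ by $re^{-rs}x_s^h=\E_s[J_s-J_{s+h}]/h$. For every stopping time $\tau$,
\[
\E_\tau\int_\tau^\infty x^h\de\mu=\frac1h\E_\tau\int_\tau^{\tau+h}J_s\de s\le J_\tau.
\]
Let $h\downarrow0$ and apply Fatou's lemma.
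\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}

\paragraph{Existence} Silence with $A_t=\E\theta_t$ is obedient. Take a minimizing sequence $A^k$, and let $Z_q^k=\int_0^qA^k\de\mu$ for rational $q\ge0$. Since $\E\int|A^k|^2\de\mu$ is bounded, the laws of $Z^k$ are tight in the product topology. By the compactness theorem for stable convergence (Jacod and M\'emin, 1981), there are a subsequence and a variable $Z$ on an extension of the space such that $\E[g\phi(Z^k)]\to\E[g\phi(Z)]$ for all bounded $\G_\infty$-measurable $g$ and bounded continuous $\phi$. In particular, $(Z^k,\theta)\to(Z,\theta)$ in law, with $\theta$ viewed as an element of $L^2(\mu;\R^n)$.

The integral $\int_q^\infty|A-\theta|^2\de\mu$ is the supremum, over finite families of disjoint rational intervals $Q\subset[q,\infty)$, of $\sum_Q|\int_Q(A-\theta)\de\mu|^2/\mu(Q)$. Hence it extends to a lower semicontinuous function of $(Z,\theta)$, and so does the sender's loss. By the portmanteau theorem, this supremum is almost surely finite at $(Z,\theta)$. So $Z$ is the primitive of some $A\in L^2(\mu;\R^n)$, and the sender's expected loss from $A$ is at most the infimum.

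Let $\phi\ge0$ and $\psi$ be bounded continuous functions of $(Z_p)_{p\le q}$. The nonanticipation identity at $q$ passes to the limit. So does \eqref{eq:test}: its first term is lower semicontinuous, and its second term is continuous and uniformly integrable. By density, both conditions hold for $\sigma(Z_p:p\le q)$. Letting $q\downarrow t$, they hold for $\F_t=\bigcap_{q>t}\sigma(Z_p:p\le q)$. The left derivative of $Z$ with respect to $\mu$ is a progressive version of $A$.

\paragraph{Part (i)} Fix an optimal policy. Projecting $B_t$ onto the segment $[0,\beta\mathbf e]$ reduces $|B_t|$, and it strictly reduces $|B_t-\beta\mathbf e|$ if it moves $B_t$. So $B=b\mathbf e$ with $0\le b\le\beta$. Holding the filtration fixed, $x=b^2$ minimizes the convex functional $\E\int(\sqrt x-\beta)^2\de\mu$ subject to the linear constraints \eqref{eq:I}. By monotone convergence of difference quotients, every feasible $x'$ satisfies
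\begin{equation}\label{eq:foc}
\E\int(M-1)x'\de\mu\le\E\int(M-1)x\de\mu<\infty,
\end{equation}
with the convention $\infty\cdot0=0$.

Fix $h>0$ and let $\xi_s=re^{-r(s+h)}x_{s+h}1\{b_{s+h}>b_s\}$. For each $s$, subtract $\xi_s$ from the discounted flow at $s+h$ and add $\E_s\xi_s$ at $s$. This relaxes \eqref{eq:I}. So \eqref{eq:foc} gives $\E\int(M_s-M_{s+h})\xi_s\de s\le0$, which forces $\xi=0$ almost everywhere. Taking all rational $h$, we see that $b$ agrees almost everywhere with the decreasing, right-continuous, adapted process $\lim_{h\downarrow0}h^{-1}\int_t^{t+h}b$.

\paragraph{Part (ii)} Let $S_t=I_t-\E_t\int_t^\infty x\de\mu\ge0$ be the slack. Lemma~\ref{lem:sat}, \eqref{eq:layer}, and \eqref{eq:foc} give $\int_1^\infty\E S_{\tau_m}\de m\le0$. Thus $S_{\tau_m}=0$ for almost every $m>1$.

\paragraph{Part (iii)} Take $m>\beta/\hs$ with $S_{\tau_m}=0$, and choose $a\in(\beta/m,\hs)$. Suppose $\tau_m<\infty$ with positive probability. Since $S$ is right-continuous, for some rational $t$ the event $\{\tau_m<t,\ e^{rt}S_t<\hs^2-a^2\}$ has positive probability. On this event, the receiver's continuation loss is $L_t-e^{rt}S_t>a^2$, and all future biases are below $a$. Switch there to full disclosure with bias $a$. The continuation is obedient, the earlier constraints are relaxed, and the sender strictly gains. This contradiction shows that $M\le m$ for almost every $m>\beta/\hs$.

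\subsection{Proof of Proposition \ref{prop:signals}}

Given a policy, the forms $\E[(\E_t\xi)^2]$ are increasing, right-continuous, and bounded by $\|\xi\|^2$. If $\xi\perp\HH_t$, then $\xi$ is independent of $\G_t$, so $\E_t\xi=0$ by nonanticipation. Hence $0\le D_t\le\Pi_t$.

Conversely, fix $D$. The kernel $\langle\xi,(D_{s\wedge t}-D_sD_t)\xi'\rangle$, indexed by pairs $(s,\xi)$ and $(t,\xi')$, is positive semidefinite. To see this, take $t_1<\dots<t_k$ and $\xi_1,\dots,\xi_k$. Let $\Delta_j=D_{t_j}-D_{t_{j-1}}$, with $D_{t_0}=0$, and let $\zeta_j=\sum_{i\ge j}\xi_i$. The quadratic form equals
\[
\sum_j\langle\zeta_j,\Delta_j\zeta_j\rangle-\Big\|\sum_j\Delta_j\zeta_j\Big\|^2,
\]
which is nonnegative by the Cauchy--Schwarz inequality because $\sum_j\Delta_j\le1$.

Let $\nu_t(\xi)$ be an independent, centered Gaussian family with this covariance. At time $t$, send $Y_t(\xi)=D_t\xi+\nu_t(\xi)$ for all $\xi$. Since $D_t\xi\in\HH_t$, these signals do not anticipate. For $s\le t$,
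\[
\cov\big(Y_t(\xi),Y_s(\xi')\big)=\langle\xi,D_s\xi'\rangle=\cov\big(\xi,Y_s(\xi')\big).
\]
So $\xi-Y_t(\xi)$ is independent of all signals up to $t$. Thus $\E_t\xi=Y_t(\xi)$ and $\var(\xi\mid\F_t)=\langle\xi,(1-D_t)\xi\rangle$.

\subsection{Proof of Proposition \ref{prop:char}}

Write $I(t)=\E I_t$, which is affine in $D$. Consider the convex program
\begin{equation}\label{eq:program}
\min_{x\ge0,\ D}\ \int\big[(\sqrt x-\beta)^2+v\big]\de\mu\quad\text{subject to}\quad\int_t^\infty x\de\mu\le I(t),\quad t\ge0.
\end{equation}
An obedient policy yields a feasible pair with $x(t)=\E|B_t|^2$. Moreover, $\E|B_t-\beta\mathbf e|^2\ge(\sqrt{x(t)}-\beta)^2$, with equality only if $B_t=\sqrt{x(t)}\,\mathbf e$. By Proposition~\ref{prop:signals}, every feasible pair comes from an obedient policy with the same loss. So the two problems have the same value, and every optimal policy has deterministic bias. Strict convexity in $x$ gives uniqueness.

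If $(x,D)$ is optimal, the stated properties of $M$ and complementary slackness follow from Proposition~\ref{prop:exist}. Given these properties, $(x,D)$ is optimal if and only if it maximizes the linearized payoff $\int[(M-1)x'-v']\de\mu$ over feasible pairs $(x',D')$. By Lemma~\ref{lem:sat}, the supremum over $x'$ is
\begin{equation}\label{eq:lin}
\int I'\de M-\int v'\de\mu.
\end{equation}
By complementary slackness, $x$ attains this supremum when $D'=D$. Substituting $I'(t)=e^{-rt}(\hs^2+w'(t))-\int_t^\infty v'\de\mu$ shows that \eqref{eq:lin} equals $\Lambda(D')$ plus a constant. This proves the proposition.

One consequence is used repeatedly. Compare an optimal $D$ with switching to full disclosure at $t$. Since $w=\ell$ holds $\mathrm{d}M$-almost everywhere, we get
\begin{equation}\label{eq:switch}
\int_t^\infty Mv\de\mu\le\int_{[t,\infty)}e^{-rs}\ell(s)\de M(s).
\end{equation}

\subsection{Proof of Theorem \ref{thm:phases}}

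In case I, the stated policy is obedient and gives the sender zero loss. So assume $\beta>\hs$. Let $y=b-\hs\ge0$ and $\bar y_t=\E_t\int y_{t+h}\,\mu(\mathrm{d}h)$. By monotonicity, $\bar y\le y$.

\paragraph{The lottery} Fix $t>h>0$ and $G\in\F_t$, and let $\xi=e^{-rt}\ell_t1_G\ge0$. At time $t$, on $G$, toss a public coin that, with probability $\delta$, switches to full disclosure with bias $\hs$. Conditional on $\F_t$, this lowers the receiver's discounted loss by $\delta\xi$. It raises the sender's by $\delta e^{-rt}(2\beta\bar y_t-\ell_t)1_G$. For $s\in[t-h,t)$, raise $re^{-rs}b_s^2$ by $\delta\E_s\xi/h$. The new policy is obedient. Differentiating the sender's payoff at $\delta=0$ and letting $h\downarrow0$ gives
\[
\E\big[1_G(M_{t-}\ell_t-2\beta\bar y_t)\big]\le0.
\]
Hence $\ell_t\le2b_{t-}\bar y_t$. Taking limits from the right along rational times, we have almost surely
\begin{equation}\label{eq:lottery}
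\ell_t\le2b_t\bar y_t\quad\text{for all }t.
\end{equation}
After $T$ we have $y=0$, so $\ell=0$ and $V=0$. Before $T$ we have $cV_t\ge\ell_t\ge2\hs\bar y_t>0$.

\paragraph{Part (a)} Increasing $c$ to $2$ if necessary, assume $c\ge2$. Let
\[
g_t=\ell_t-2\hs\bar y_t=\E_t\int_0^\infty(y_{t+h}^2+V_{t+h})\,\mu(\mathrm{d}h).
\]
This process is positive before $T$. Up to a local martingale, it decreases at rate $r(y^2+V-g)$. By \eqref{eq:lottery}, $g\le2y\bar y$. By obedience and \eqref{eq:WV}, $V\ge(g+2\hs\bar y)/c$. Therefore
\[
y^2+V-g\ \ge\ y^2+\frac{2\hs}{c}\bar y-2\Big(1-\frac1c\Big)y\bar y\ \ge\ \varepsilon(y^2+\hs\bar y).
\]
The last inequality is affine in $\bar y\in[0,y]$, so it suffices to check the endpoints. At $\bar y=0$, it holds because $\varepsilon\le1$. At $\bar y=y$, the bound $y\le\beta-\hs$ shows that the middle expression is at least $\varepsilon\beta y$, and $\beta y\ge y^2+\hs y$.

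By the inequality of arithmetic and geometric means,
\[
y^2+\hs\bar y\ge3(\hs y\bar y/2)^{2/3}\ge3(\hs g/4)^{2/3}.
\]
Apply It\^o's formula to the concave function $(g+\delta)^{1/3}$. The second-order and jump terms are nonpositive, so
\[
r\varepsilon(\hs/4)^{2/3}\,\E\int_0^\infty\Big(\frac{g_t}{g_t+\delta}\Big)^{2/3}\de t\le\E(g_0+\delta)^{1/3}.
\]
Let $\delta\downarrow0$ and use $g_0\le2(\beta-\hs)^2$ and $32^{1/3}<4$.

\paragraph{Part (b)} Let $H(s)=M(s)e^{-\rho s}$ and $\omega(s)=e^{-(r-\rho)s}\ell(s)$. Since $rv\ge\rho w\ge\rho\ell$, we have
\[
\ell'=r\ell-r(b^2-\hs^2)-rv\le(r-\rho)\ell.
\]
So $\omega$ is continuous and weakly decreasing, and it is positive on $[0,T)$. Substituting $rv\ge\rho\ell$ into \eqref{eq:switch} gives
\[
F(t):=\int_{[t,\infty)}\omega\de H\ge0.
\]
For $t<t'<T$, integration by parts yields
\[
H(t'-)-H(t-)=\frac{F(t)}{\omega(t)}-\frac{F(t')}{\omega(t')}+\int_t^{t'}F\de\Big(\frac1\omega\Big)\ge-\frac{F(t')}{\omega(t')}.
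\]
Since $\mathrm{d}H\le e^{-\rho s}\de M$ and $M\le\beta/\hs$,
\[
\frac{F(t')}{\omega(t')}\le e^{-\rho t'}\Big(\frac\beta\hs-M(t'-)\Big).
\]
Combining these inequalities gives $H(t-)\le e^{-\rho t'}\beta/\hs$. Let $t'\uparrow T$. Taking $t=0$ gives the bound on $T$. Taking general $t$, and then limits from the right, gives the bound on $b$.

\subsection{Proof of Theorem \ref{thm:linear}}

\paragraph{Bayes plausibility} The process $X_t=e^{-Kt}\theta_t$ is a martingale. Call a right-continuous path $\Gamma\succeq0$ \emph{Bayes-plausible} if
\[
\Psi(t)=\cov(X_t)-e^{-Kt}\Gamma(t)e^{-K^\top t}
\]
is positive semidefinite and increasing. Every policy has this property, because $\Psi(t)$ is the covariance of the martingale $\E_tX_t$. Where $\Gamma$ is absolutely continuous, monotonicity of $\Psi$ means that $\dot\Gamma\preceq K\Gamma+\Gamma K^\top+\Sigma$.

Conversely, every Bayes-plausible path is induced by a disclosure path. Fix a dyadic grid. At each grid point, the receiver's error about $X$ is normal with some covariance $U^-$, and the target covariance $U^+$ satisfies $0\preceq U^+\preceq U^-$. Split the error into independent normal parts with covariances $U^--U^+$ and $U^+$, and disclose the first. This matches $\Psi$ on the grid. As the mesh vanishes, take a subsequence along which the operators $D_q$ converge weakly at every dyadic $q$. Then take limits from the right. The resulting path induces $\Psi$, since $X$ is continuous in $L^2$.

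Let $R(s)=e^{-rs}e^{K^\top s}Pe^{Ks}$. Then $I(t)=\int_{(t,\infty)}\tr(R\de\Psi)$. Up to a constant, \eqref{eq:lin} equals
\begin{equation}\label{eq:timing}
\int_{[0,\infty)}M(s-)\tr\big(R(s)\de\Psi(s)\big),\qquad\text{where }\Psi(0-)=0.
\end{equation}
Since $\dot R=-re^{-rs}e^{K^\top s}e^{Ks}\succeq-\bar\rho R$, the matrix $e^{\bar\rho s}R(s)$ is increasing in $s$.

\paragraph{Part 1} The lower bound is Theorem~\ref{thm:phases}(b). For the upper bound and the Lipschitz property, it suffices to show that $\bar H(s)=M(s)e^{-\bar\rho s}$ is weakly decreasing.

Suppose $\bar H(t_1)<k<\bar H(t_2)$ with $t_1<t_2$. Let $t=\inf\{s>t_1:\bar H(s)\ge k\}$, and choose $t'>t_2$ with $\bar H(t'-)>k$. For $s\in(t_1,t]$, we have $M(s-)R(s)\prec M(t'-)R(t')$. Postponing disclosure preserves Bayes plausibility, so maximality of \eqref{eq:timing} implies that $\Psi$, and hence $I$, is constant on $[t_1,t]$. But $M(t)>M(t_1)$, so obedience binds at some $s\in(t_1,t]$. Since $b>0$, obedience then fails at $t_1$, a contradiction.

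If $b(0)<\beta$, then $M(t'-)R(t')\succ R(0)$ for small $t'>0$. The same postponement gives $\Psi(0)=0$, that is, $\Gamma(0)=\Gamma_0$.

\paragraph{Part 2} Keep $H$ and $\omega$ from the proof of Theorem~\ref{thm:phases}(b). Let $G(s)=H(T)-H(s)$ and $\gamma=cv-\ell$. Both are nonnegative on $[0,T]$, and $\gamma\ge cv-w\ge0$. I show that both vanish near $T$.

First, $M$ is Lipschitz on $(0,T]$, so $\ell(t)\le C(T-t)^2+C\int_t^Tv$. By \eqref{eq:switch}, $\int_t^Tv\le C\int_t^T\ell$. Bayes plausibility gives $v(s)\le C(v(s')+s-s')$ for $s'\le s\le T$; average this over $s'\in[2s-T,s]$. Together these give, as $t\uparrow T$,
\begin{equation}\label{eq:orders}
\int_t^Tv=O\big((T-t)^3\big),\qquad v(t)=O(T-t).
\end{equation}

Fix $t>0$ near $T$. For a path $\Gamma'$ that vanishes from $T$ on, the contribution of $[t,\infty)$ to $\Lambda$ is
\[
\Lambda_t(\Gamma')=\int_t^Te^{-(r-\rho)s}w'\de H-\rho\int_t^Te^{-rs}M(cv'-w')\de s.
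\]
For the optimal path, complementary slackness lets us replace $w$ by $\ell$ in both terms. Since $\int_t^T\omega\de H=\omega(t)G(t)+\int_t^TG\de\omega$ and $\omega$ is decreasing,
\begin{equation}\label{eq:upper}
\Lambda_t(\Gamma)\le\omega(t)G(t)-\frac1C\int_t^T\gamma.
\end{equation}

Next I construct a competitor. Let $\Pi$ be the projection onto $\U$, and fix a unit vector $u\in\U$. Let $\Gamma^*=\Pi\Gamma(t)\Pi+\lambda uu^\top$, with $\lambda\ge0$ chosen so that $\tr(P\Gamma^*)=w(t)$. The block of $\Gamma(t)$ on $\U^\perp$ has trace at most $C(cv(t)-w(t))$. Since $\Gamma(t)\succeq0$, it follows that
\[
\|\Gamma(t)-\Gamma^*\|\le C\sqrt{v(t)\gamma(t)}.
\]
Let $a=\lambda_{\min}(\Sigma)/4$ and $\delta=\|\Gamma(t)-\Gamma^*\|/a$. Let $\Gamma'$ equal $\Gamma$ outside $[t,T)$. On $[t,T)$, set
\[
\Gamma'(s)=e^{(r-\rho)(s-t)}\Big[\Gamma^*+\Big(1-\frac{s-t}{\delta}\Big)_+\big(\Gamma(t)-\Gamma^*\big)+a(s-t)uu^\top\Big],
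\]
omitting the middle term if $\delta=0$. This path is positive semidefinite and starts at $\Gamma(t)$. By \eqref{eq:orders}, $\|\Gamma'\|=o(1)$ and $\|\dot\Gamma'\|\le2a+o(1)$ on $[t,T)$ as $t\uparrow T$. So $\Gamma'$ is Bayes-plausible for $t$ near $T$.

Along this path, $e^{-(r-\rho)(s-t)}w'(s)=w(t)+ca(s-t)$. Also, $cv'-w'$ is at most $C\gamma(t)$, and it vanishes after $t+\delta$. Using $w(t)\ge\ell(t)$ and $\int_t^T(s-t)\de H=\int_t^TG$, we get
\[
\Lambda_t(\Gamma')\ge\omega(t)G(t)+\frac1C\int_t^TG-C\delta\gamma(t).
\]
Comparing with \eqref{eq:upper}, optimality implies that, for all $t$ near $T$,
\begin{equation}\label{eq:superlinear}
\int_t^T(G+\gamma)\le C\sqrt{v(t)}\,\gamma(t)^{3/2}.
\end{equation}

Let $\Delta(t)=\int_t^T\gamma$, and suppose that $\Delta>0$ on $[0,T)$. By \eqref{eq:orders} and \eqref{eq:superlinear}, almost everywhere near $T$,
\[
(\Delta^{1/3})'(t)\le-\frac{1}{C(T-t)^{1/3}}.
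\]
Integrating gives $\Delta(t)\ge(T-t)^2/C$. But $\Delta(t)\le c\int_t^Tv=O((T-t)^3)$, a contradiction. By right-continuity, $\gamma=0$ on some interval $[t_0,T]$ with $t_0<T$. Taking $t_0$ near $T$, \eqref{eq:superlinear} gives $G=0$ on that interval.

The equality $G=0$ says that $b=b_T$. The equality $cv=w$ says that $\Gamma$ has range in $\U$. Finally, $cv=\ell$ gives $\dot v=(r-\rho)v-\rho(b_T^2-\hs^2)$ with $v(T)=0$, so $v=v_T$.

\paragraph{Part 3} In case (a), $\rho=\bar\rho$, so part 1 gives $b=b_T$. The measure $\mathrm{d}M$ charges every subinterval of $[0,T]$. Hence $cv=w=\ell$, and $v=v_T$ as above. Both $b_T(0)$ and $v_T(0)$ are strictly increasing in $T$, and by part 1 one of the two initial constraints binds. This determines $T$.

In case (b), $P=r(r\,\mathrm{Id}-K-K^\top)^{-1}$ commutes with $K$. So $e^{Kt}u\in\U$ and $|e^{Kt}u|^2=e^{(r-\rho)t}$. With $T=T^*$, let
\[
\Gamma(t)=v_T(t)e^{-(r-\rho)t}e^{Kt}uu^\top e^{K^\top t}.
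\]
This path is Bayes-plausible because $v_T(t)e^{-(r-\rho)t}$ is decreasing. With bias $b_T$, obedience holds with equality. For $M=\beta/b_T$, every path satisfies
\[
\Lambda=-\rho\int_0^Te^{-rs}M(cv-w)\de s-\int_T^\infty Mv\de\mu\le0,
\]
and this path attains zero. By Proposition~\ref{prop:char}, it is optimal. Any optimal path must then have $cv=w=\ell$, which gives \eqref{eq:lock}.

\subsection{Proof of Theorem \ref{thm:shocks}}

The necessity of Bayes plausibility and the formula $I(t)=\int_{(t,\infty)}\tr(R\de\Psi)$ use only the martingale property and second moments. So every obedient policy yields a pair $(\E|B|^2,\Gamma)$ that is feasible in the Gaussian program \eqref{eq:program}, with no greater loss. Equality of the losses requires a deterministic bias.

Now let $n=1$. It suffices to implement the Gaussian optimum $\Psi$ with deterministic posterior variances, for then obedience in expectation implies obedience. Let $Y_u=u\theta_0+Z_u$, where $Z$ is an independent Brownian motion. On bounded intervals, the law of $Y$ is equivalent to Wiener measure. Hence the martingales $\E[\theta_0\mid Y_{[0,u]}]$ and $\E[\theta_0^2\mid Y_{[0,u]}]$ are continuous and start at their means. Since $Y_u/u\to\theta_0$, the posterior variance of $\theta_0$ moves continuously from $\Gamma_0$ to a limit of zero.

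While $\Psi(t)<\Gamma_0$, disclose $Y$ up to the first time that this variance equals $\Gamma_0-\Psi(t)$. These stopping times are finite and increase with $t$. Once $\Psi(t)\ge\Gamma_0$, disclose $Y$ and $\G_{\varphi(t)}$, where $\varphi(t)\le t$ solves $\var(X_{\varphi(t)})=\Psi(t)$. The increments of $X$ have conditional mean zero and deterministic conditional variance. So in both cases $\var(X_s\mid\F_t)=\var(X_s)-\Psi(t)$ for $s\ge t$, as required.

\subsection{Proof of Theorem \ref{thm:forever}}

Write $a=1/6$. Constants $C$ do not depend on $\alpha$.

\paragraph{The assumptions} Under $\pi$, the variable $\chi$ has mean $0$ and variance $1$. On its support, $\chi^2=1+3\chi/2$. Successive values of $\chi$ are independent draws from $\pi$. Given these values, the signs are independent, with means $a\chi(1+\chi')$. Start from $\chi_0=\chi$. The first sign has mean $a\chi$, the product of the first two signs has mean $a^2\chi$, and all other signs and products of two distinct signs have mean zero. Hence
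\[
\E[\chi_h\mid\chi]=e^{-h}\chi,\qquad\E[N_h^\pm\mid\chi]=\frac h2\pm\frac a2(1-e^{-h})\chi.
\]
Forecasts are affine in the state, so A2 holds. With $N_h=N_h^++N_h^-$, the same moments give
\[
4\var(N_h^\pm\mid\chi)=2h+2a^2\chi\Pr(N_h\ge2)-a^2\chi^2(1-e^{-h})^2\pm2a\chi he^{-h}.
\]
Integrating against $e^{-h}\de h$, the forecast risk of $N^\pm$ is $\frac{215}{432}\pm\frac{\chi}{48}$. The forecast risk of $\chi$ is $\frac23+\frac\chi4$. Since $\alpha_-^2-\alpha_+^2=12$, the terms in $\chi$ cancel. So A1 holds, with $\hs^2=\frac23+\frac{215}{432}(\alpha_+^2+\alpha_-^2)$.

Let $k=\frac13+\frac1{432}(\alpha_+^2+\alpha_-^2)$. Then $\beta^2+1=\hs^2+k$, so $\beta>\hs$ for large $\alpha$. From the forecasts,
\[
W_t=k\var(\chi_t\mid\F_t)+\sum_\pm\alpha_\pm^2\Big[\var(N_t^\pm\mid\F_t)\pm\frac a2\cov(N_t^\pm,\chi_t\mid\F_t)\Big].
\]

\paragraph{The candidate} Suppose the sender discloses only the counters. If $\chi$ has distribution $\pi$, then $s$ and $\chi'$ are independent and $\chi'$ has distribution $\pi$. So the receiver's belief is always $\pi$, and $(V,W)=(1,k)$. The bias $\beta$ is obedient, and the sender's loss is $1$.

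\paragraph{The lower bound} Take any optimal policy. Let
\[
z=\beta-b,\qquad m_t=\E_t\chi_t,\qquad d=m^2-\tfrac32m,\qquad\eta_t=\sum_\pm\var(N_t^\pm\mid\F_t).
\]
Then $\var(\chi_t\mid\F_t)=1-d_t$, $|d|\le2|m|$, and $m_-\le d_+\le1$, where subscripts $\pm$ on $m$ and $d$ denote positive and negative parts. Write $\|f\|^2=\E\int f^2\de\mu$ and $\bar\eta=\E\int\eta\de\mu$. Since $\E m_t=0$, the sender's loss is at least
\begin{equation}\label{eq:loss}
1+\|z\|^2+\alpha^2\bar\eta-\|m\|^2.
\end{equation}

Let $\hat N_t^\pm$ be an integer nearest to $\E_tN_t^\pm$. Because the counters are integers, $\E_t|N_t^\pm-\hat N_t^\pm|\le4\var(N_t^\pm\mid\F_t)$. Since $\chi$ is bounded, it follows that $W_t\le k(1-d_t)+Ck\eta_t$.

Define $(\mathcal Af)_t=\E_t\int f_{t+h}\,\mu(\mathrm{d}h)$. Minkowski's inequality gives $\|\mathcal Af\|\le\int e^{-h}e^{h/2}\de h\,\|f\|=2\|f\|$. Using $b^2\ge\beta^2-2\beta z$ and $V\ge1-d$, obedience implies that $kd\le\mathcal A(2\beta z+d)+Ck\eta$. Since $d_+\le1$,
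\[
m_-\le d_+\le\frac C\alpha\mathcal Az+\frac C{\alpha^2}\mathcal A|m|+C\min\{\eta,1\}.
\]
Therefore
\begin{equation}\label{eq:neg}
\|m_-\|^2\le C\big(\alpha^{-2}\|z\|^2+\alpha^{-4}\|m\|^2+\bar\eta\big).
\end{equation}

It remains to bound $m_+$. Let $J$ be the event that $(N^+,N^-)$ increases by exactly $(0,1)$ between $t$ and $t+1$. Let $\hat J\in\F_{t+1}$ be the same event for $(\hat N^+,\hat N^-)$. Then $\Pr(J\triangle\hat J)\le4\E(\eta_t+\eta_{t+1})$. The transition law gives $\E[\chi_{t+1}1_J\mid\G_t]=-\chi_t/(12e)$. By nonanticipation,
\[
\frac{m_t}{12e}=-\E_t[\chi_{t+1}1_J]\le\E_t[(m_{t+1})_-]+2\Pr(J\triangle\hat J\mid\F_t).
\]
Squaring the positive part and integrating gives $\|m_+\|^2\le C(\|m_-\|^2+\bar\eta)$.

Together with \eqref{eq:neg}, this shows that $\|m\|^2\le\frac12(\|z\|^2+\alpha^2\bar\eta)$ for large $\alpha$. The bound \eqref{eq:loss} then exceeds $1$ unless $z$, $\eta$, and $m$ all vanish almost everywhere.

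\subsection{Proof of Proposition \ref{prop:smooth}}

By stationarity, the prediction error $p(h)=\var(\theta_{t+h}\mid\G_t)$ does not depend on $t$. So A1 holds with $\hs^2=\int p\de\mu>0$.

\paragraph{Convergence} We have $\ell\le w\le\var\theta_0$, and $M$ converges. So \eqref{eq:switch} implies that $\int_{t-j}^tv\to0$ for every $j$. By stationarity, each forecast $\E[\theta_{t+h}\mid\G_t]$ can be approximated in $L^2$, uniformly in $t$, by a constant plus $\int_0^j\phi(u)\theta_{t-u}\de u$ with $\phi$ bounded. The receiver's mean squared error about this integral is at most $C\int_{t-j}^tv$. By dominated convergence, $w(t)\to0$. Since $b(\infty)^2-\hs^2\le\ell(t)\le w(t)$, we get $b(\infty)=\hs$.

\paragraph{No finite transition} Differentiability gives $p(\delta)\le C\delta^2$. Full disclosure with delay $\delta$ yields $v=p(\delta)$ and, for small $\delta$,
\[
w=\int p(h+\delta)\,\mu(\mathrm{d}h)-\hs^2\ge(e^{r\delta}-1)(\hs^2-p(\delta))\ge\delta/C.
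\]
Suppose that $T=\inf\{t:b(t)=\hs\}$ is finite. By \eqref{eq:switch}, $v=0$ almost everywhere after $T$, so $\ell(T)=0$.

If $T=0$, then $\Lambda=0$. Using delay $\delta$ until time $1$ and full disclosure afterwards gives $\Lambda\ge\delta/C-C\delta^2$, which is positive for small $\delta$. This contradicts Proposition~\ref{prop:char}.

So let $T>0$. For $t\le T$, write $h=T-t$ and $z(t)=M(T)-M(t-)$. Let $z^\circ(t)=z(t)-z(T)$, which tends to zero as $t\uparrow T$. Let $\ell^*=\sup_{[t,T]}\ell$. Since $\ell(T)=0$, the right side of \eqref{eq:switch} is at most $\ell^*z^\circ(t)$. The definition of $\ell$ then gives $\ell^*\le Chz(t)+C\ell^*z^\circ(t)$, so $\ell^*\le Chz(t)$ for small $h$. Thus the contribution of $[t,\infty)$ to the optimal $\Lambda$ is at most $Chz(t)z^\circ(t)$.

For $0<\delta\le h$, consider giving the receiver $\F_t\vee\G_{s-\delta}$ at times $s\in[t,T+h)$, and full disclosure afterwards. This contributes at least $\delta z(t+\delta)/C-Ch\delta^2$. By optimality, for some fixed $C$ and all small $h$,
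\[
\delta z(t+\delta)\le Ch\big(\delta^2+z(t)z^\circ(t)\big).
\]
Taking $\delta=h\to0$ shows that $z(T)=0$. Hence $z(t)=z^\circ(t)\to0$. Taking $\delta=4Chz(t)$ then shows that $z(t+\delta)\le z(t)/2$ for all small $h$. Iterate this step, starting from a time $t$ with $8Cz(t)<1$. The step lengths sum to at most $8Chz(t)<h$, so $z$ reaches zero before $T$. This contradicts the definition of $T$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ball, I. (2023): ``Dynamic Information Provision: Rewarding the Past and Guiding the Future,'' \emph{Econometrica}, 91, 1363--1391. Result numbers refer to arXiv:2303.09675.
\item Ekstr\"om, E., I. Karatzas, and J. Vaicenavicius (2022): ``Bayesian Sequential Least-Squares Estimation for the Drift of a Wiener Process,'' \emph{Stochastic Processes and their Applications}, 145.
\item Ely, J. C. (2017): ``Beeps,'' \emph{American Economic Review}, 107, 31--53.
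\item Grochulski, B., and Y. Zhang (2011): ``Optimal Risk Sharing and Borrowing Constraints in a Continuous-Time Model with Limited Commitment,'' \emph{Journal of Economic Theory}, 146, 2356--2388.
\item Harris, M., and B. Holmstr\"om (1982): ``A Theory of Wage Dynamics,'' \emph{Review of Economic Studies}, 49, 315--333.
\item Jacod, J., and J. M\'emin (1981): ``Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e,'' \emph{S\'eminaire de Probabilit\'es XV}, Springer.
\item Koh, A., S. Sanguanmoo, and W. Zhong (2024): ``Persuasion and Optimal Stopping,'' arXiv:2406.12278.
\item Meyer, P.-A. (1966): \emph{Probability and Potentials}, Blaisdell.
\item Miao, J., and Y. Zhang (2015): ``A Duality Approach to Continuous-Time Contracting Problems with Limited Commitment,'' \emph{Journal of Economic Theory}, 159.
\item Ray, D. (2002): ``The Time Structure of Self-Enforcing Agreements,'' \emph{Econometrica}, 70, 547--582.
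\item Renault, J., E. Solan, and N. Vieille (2017): ``Optimal Dynamic Information Provision,'' \emph{Games and Economic Behavior}, 104, 329--349.
\item Sayin, M. O., E. Akyol, and T. Ba\c{s}ar (2019): ``Hierarchical Multistage Gaussian Signaling Games in Noncooperative Communication and Control Systems,'' \emph{Automatica}, 107.
\item Tamura, W. (2018): ``Bayesian Persuasion with Quadratic Preferences,'' working paper.
\item Zhao, W., C. Mezzetti, L. Renou, and T. Tomala (2024): ``Contracting over Persistent Information,'' \emph{Theoretical Economics}, 19, 917--974.
\end{list}

\end{document}
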